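\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thmy}{Theorem}
\renewcommand{\thethmy}{\Alph{thmy}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Sig}{\Sigma}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\title{Strong genericity of hyperbolic elements in amalgams\\
and HNN extensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diekert, Myasnikov, and Wei\ss{} proved that in a finitely generated,
non-degenerate amalgamated product or non-ascending HNN extension only an
exponentially small proportion of words can be conjugated into a vertex group.
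Their theorem covers every finite set of monoid generators and, for symmetric
sets, also cyclically reduced words.

We give a short proof of the full theorem, with an explicit rate. It treats both
kinds of splitting and both kinds of words together, and the only result it
imports is the existence of the Bass--Serre tree. We also recover their
characterization of the splittings with non-amenable Schreier graphs.

\medskip\noindent
{\it Keywords:} generic case complexity, amenability, Schreier graph,
amalgamated product, HNN extension, Bass--Serre tree.\quad
{\it MSC:} 20F65, 05C81, 20E06.
\end{abstract}

\section{Introduction}\label{sec:intro}

Deciding whether two words represent conjugate elements of a group can be
impossible even when the word problem is easy. Still, the hard inputs may be so
rare that one never meets them by chance. Generic case complexity, due to
Kapovich, Myasnikov, Schupp, and Shpilrain \cite{KMSS}, makes this precise: an
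algorithm is strongly generic if the proportion of inputs on which it gives no
answer decays exponentially with the length.

In many amalgamated products and HNN extensions all hard inputs are
\emph{elliptic}, that is, conjugate into a vertex group. Diekert, Myasnikov, and
Wei\ss{} \cite{DMW} showed that elliptic words are exponentially rare, except
possibly for degenerate and ascending splittings (Theorem~\ref{thm:A} below).
From this they obtained strongly generic conjugacy algorithms for the Baumslag
group, for graphs of free abelian groups, and for groups with more than one end
and decidable word problem.

Their proof verifies Gromov's condition for a Schreier graph by means of normal
forms. It then invokes the equivalence of this condition with exponential decay
of return probabilities, which builds on Kesten \cite{Kesten} and Gerl
\cite{Gerl}. For reduced words it needs, in addition, the cogrowth theorem of
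Grigorchuk, Cohen, and Northshield \cite{Grigorchuk,Cohen,Northshield}. Finally,
two labeling arguments, using Collins' Lemma and a second generating set, lead
from the vertex groups to their conjugates.

Another route goes through random walks on hyperbolic spaces. The statement for
arbitrary words follows from the linear growth of translation length, which Maher
and Tiozzo \cite[Thm.~1.4]{MT} proved by boundary theory. The pivoting method of
Gou\"ezel \cite{Gouezel} and of Baik, Choi, and Kim \cite{BCK} gives more
elementary access to such estimates through Schottky sets and pivotal times.
Gekhtman, Taylor, and Tiozzo \cite{GTT} count loxodromic elements in balls of
hyperbolic groups, which includes counting reduced words. These works control
distances and so go well beyond the question considered here. To count elliptic
words, much less is needed.

\head{Outline} We add one letter representing the identity to the alphabet and
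make three observations.
\begin{enumerate}
\item The Bass--Serre tree has three disjoint branches, each containing a
translate of its own complement. Hence the average of the letters has norm less
than one on $\ell^2$ of the vertices, and few words fix any given vertex
(Lemma~\ref{lem:gap}).
\item Every elliptic word has a cyclic permutation which fixes one of finitely
many specified vertices (Lemma~\ref{lem:rotate}).
\item Read random letters, erase the extra letter, and stop at length $k$. The
result is a uniform word of length $k$. If one also cancels inverse pairs, it is
a uniform reduced word. In both cases at least $k$ letters have been read, so
exponential bounds carry over (Lemma~\ref{lem:stop}).
\end{enumerate}

Each ingredient has precedents; what we contribute is the way they are combined.
The estimate in the first step is of the kind used by Murray and von Neumann
\cite{MvN} and Powers \cite{Powers} for free groups (see \cite{HP} for Powers'
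method on Bass--Serre trees), followed by the convexity argument of Day
\cite{Day}. Making a walk lazy is a standard device, see \cite{DMW,AS}. Counting
cyclic permutations is the idea of \cite{DMW}, and a related count occurs in
\cite{GMO}. We carry it out on the tree, using a fact from
\cite[\S I.6.4]{Serre}. The symmetry behind the third step underlies the cogrowth
formula and is used, for example, in \cite[\S9]{Olshanskii}. Observing a simple
random walk at random times to obtain a non-backtracking one appears in
\cite[\S2.3]{BJNW}. None of these results is assumed below.

Section~\ref{sec:results} states the theorems, Section~\ref{sec:walks} contains
the lemmas on random walks, and Section~\ref{sec:proofs} completes the proofs.

\section{Notation}\label{sec:notation}

\noindent{\bf Words.} Throughout, $\Sig$ is a finite alphabet with $d\geq1$
letters, and a surjective monoid homomorphism $\Sig^*\to G$ onto a group $G$ is
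fixed. Words are also read as elements of $G$, and $=_G$ denotes equality there.
We put $\Sig_e=\Sig\cup\{e\}$, where $e$ is a new letter with $e=_G1$.

We call $\Sig$ \emph{symmetric} if it carries a fixed-point-free involution
$a\mapsto\bar a$ with $\bar a=_Ga^{-1}$. In this case a word $w$ is
\emph{reduced} if it has no factor $a\bar a$, and \emph{cyclically reduced} if
$ww$ is reduced. The sets of these words are $\Delta'$ and $\Delta$,
respectively.

For $D\subseteq\Sig^*$ let $D^{(k)}=D\cap\Sig^k$. A set $S$ is \emph{strongly
generic in $D$} if $|D^{(k)}\setminus S|/|D^{(k)}|\in2^{-\Omega(k)}$.

\head{Groups and trees} The group $G$ is either an amalgamated product
$H\star_AK$ or an HNN extension
$\langle H,t\mid tat^{-1}=\varphi(a),\ a\in A\rangle$, where $\varphi\colon A\to B$
is an isomorphism between subgroups of $H$. An element is \emph{elliptic} if it
is conjugate into $H$ (or into $K$, for an amalgam), and \emph{hyperbolic}
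otherwise. The same terms apply to words.

By \cite[Ch.~I, Thms.~7 and 12]{Serre}, the following graph $T$ is a tree.
\begin{itemize}
\item For an amalgam, the vertex set is $V=G/H\sqcup G/K$, and each coset $gA$ is
an edge joining $gH$ to $gK$. Thus the neighbors of $H$ are the vertices $hK$,
one for each $hA\in H/A$, and symmetrically for $K$.
\item For an HNN extension, the vertex set is $V=G/H$, and each coset $gB$ is an
edge joining $gH$ to $gtH$. Thus the neighbors of $H$ are the vertices $htH$, one
for each $hB\in H/B$, and the vertices $ht^{-1}H$, one for each $hA\in H/A$. All
these are distinct.
\end{itemize}
The group acts on $T$ by left multiplication, and an element is elliptic exactly
when it fixes a vertex. We write $o$ for the vertex $H$ and $[x,y]$ for the
geodesic from $x$ to $y$.

The formula $(gf)(x)=f(g^{-1}x)$ defines an action by linear isometries on the
real Hilbert space $\ell^2(V)$. The indicator function $\delta_y$ of a vertex
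satisfies $g\delta_y=\delta_{gy}$.

\head{Schreier graphs} For $P\leq G$, the graph $\Gamma(G,P,\Sig)$ has the cosets
$Pg$ as vertices and an edge from $Pg$ to $Pga$ for each $a\in\Sig$. Let $\Sig$
be symmetric and let $P$ be the stabilizer of $y\in V$. The bijection
$Pg\mapsto g^{-1}y$ identifies the random walk operator of this graph with
$R=\frac1d\sum_{a\in\Sig}a$, acting on $\ell^2(Gy)\subseteq\ell^2(V)$. The graph
is \emph{non-amenable} if its spectral radius $\sup_{\|f\|=1}\langle f,Rf\rangle$
is less than $1$, and \emph{amenable} otherwise. This is one of the equivalent
definitions in \cite{DMW}.

\section{Results}\label{sec:results}

The main theorem of \cite{DMW} is the following. We have added the assertion
about $\Delta'$, which the proof gives along the way.

\begin{thmy}\label{thm:A}
Suppose that $G=H\star_AK$ with $[H:A]\geq3$ and $[K:A]\geq2$, or that $G$ is an
HNN extension with $[H:A]\geq2$ and $[H:B]\geq2$. Let $\Sig$ be any finite set of
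monoid generators of $G$.
\begin{enumerate}
\item The hyperbolic words are strongly generic in $\Sig^*$.
\item If $\Sig$ is symmetric, they are also strongly generic in $\Delta'$ and in
$\Delta$.
\end{enumerate}
\end{thmy}

An explicit bound is given in \eqref{eq:final}. In \cite{DMW} the theorem is
deduced from the next two results. Here they are by-products, and the proof of
Theorem~\ref{thm:A} does not use them. In both, $\Sig$ is symmetric.

\begin{thmy}\label{thm:B}
For $G=H\star_AK$ with $[H:A]\geq[K:A]\geq2$ and $P\in\{H,K\}$, the graph
$\Gamma(G,P,\Sig)$ is non-amenable exactly when $[H:A]\geq3$.
\end{thmy}

\begin{thmy}\label{thm:C}
For an HNN extension $G$, the graph $\Gamma(G,H,\Sig)$ is non-amenable exactly
when $A\neq H$ and $B\neq H$.
\end{thmy}

\section{Random walks and amenability}\label{sec:walks}

\noindent{\bf A spectral gap.} The hypotheses of Theorem~\ref{thm:A} enter only
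through the following condition.
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.85\textwidth}{There are distinct neighbors $x_1,x_2,x_3$ of $o$ and
elements $g_1,g_2,g_3\in G$ such that $g_i$ fixes $x_i$ and moves $o$.}
\end{equation}

\begin{lemma}\label{lem:gap}
Assume \eqref{eq:star}, and let each $g_i$ be represented by a word over $\Sig$
of length at most $L$. Then the operator $M=\frac1{d+1}\sum_{a\in\Sig_e}a$ on
$\ell^2(V)$ satisfies
\[
\norm M\leq\lambda:=1-\frac1{100(d+1)L^2}.
\]
\end{lemma}

\begin{proof}
Let $X_i$ be the component of $T-o$ which contains $x_i$. Its complement is the
component of $T-x_i$ which contains $o$. By \eqref{eq:star}, $g_i$ maps the
latter to a different component of $T-x_i$. Hence
$g_i(V\setminus X_i)\subseteq X_i$.

Let $\norm f=1$. Since the sets $X_i$ are disjoint, one of them satisfies
$\norm{f|_{X_i}}^2\leq\frac13$. Then
$\norm{(g_if)|_{X_i}}^2\geq\norm{f|_{V\setminus X_i}}^2\geq\frac23$, and so
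\[
\norm{g_if-f}\geq\sqrt{2/3}-\sqrt{1/3}>1/5.
\]
Write $g_i=_Ga_1\cdots a_\ell$ with $\ell\leq L$. The triangle inequality gives
$\norm{g_if-f}\leq\sum_j\norm{a_jf-f}$, so $\norm{af-f}\geq1/(5L)$ for some
$a\in\Sig$. By the parallelogram law,
\[
\norm{af+ef}=\sqrt{4-\norm{af-f}^2}\leq2-\frac1{100L^2}.
\]
The other $d-1$ terms of $(d+1)Mf$ have norm $1$. Hence $\norm{Mf}\leq\lambda$.
\end{proof}

\noindent{\bf Changing the set of words.} The next lemma removes the letter $e$.
It also takes the place of the cogrowth theorem.

\begin{lemma}\label{lem:stop}
Let $N\subseteq G$, and let $p_n$ be the proportion of words in $\Sig_e^n$ which
represent an element of $N$. Let $D=\Sig^*$, or let $\Sig$ be symmetric and
$D=\Delta'$. Then the proportion of words in $D^{(k)}$ which represent an element
of $N$ is at most $\sum_{n\geq k}p_n$.
\end{lemma}

\begin{proof}
Choose $b_1,b_2,\ldots\in\Sig_e$ independently and uniformly. Obtain $r_n\in D$
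from $b_1\cdots b_n$ by erasing all letters $e$ and, if $D=\Delta'$, reducing
freely. Then $r_n=_Gb_1\cdots b_n$.

View $D$ as a rooted tree in which the parent of a word is obtained by deleting
its last letter. The number of children of a word is positive and depends only on
its length. The sequence $(r_n)$ is a Markov chain on this tree which starts at
the root. It moves to each child with probability $1/(d+1)$. If $D=\Delta'$, it
also moves to the parent, if there is one, with probability $1/(d+1)$. Otherwise
it stays where it is.

Let $\tau$ be the first time with $\abs{r_\tau}=k$; clearly $\tau\geq k$. From any
position, the next $k$ steps all increase the length with probability at least
$(d+1)^{-k}$, so $\tau$ is almost surely finite. The automorphisms of the rooted
tree preserve the transition probabilities and act transitively on $D^{(k)}$.
Thus $r_\tau$ is uniformly distributed on $D^{(k)}$, and the proportion in
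question is
\[
\Pr[r_\tau\in N]\leq\sum_{n\geq k}\Pr[r_n\in N]=\sum_{n\geq k}p_n.\qedhere
\]
\end{proof}

\noindent{\bf Amenability.} The following is needed only for
Theorems~\ref{thm:B} and~\ref{thm:C}. Its second part is F\o lner's familiar
criterion.

\begin{lemma}\label{lem:amen}
Let $\Sig$ be symmetric and let $P$ be the stabilizer of $y\in V$.
\begin{enumerate}
\item If \eqref{eq:star} holds, then $\Gamma(G,P,\Sig)$ is non-amenable.
\item Let $F_n\subseteq Gy$ be finite sets with $\abs{F_n}\to\infty$. If
$\abs{gF_n\mathbin\triangle F_n}$ is bounded in $n$ for each $g$ in some
generating set of $G$, then $\Gamma(G,P,\Sig)$ is amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\ell^2(Gy)$ we have $dR=(d+1)M-I$. So by Lemma~\ref{lem:gap} the spectral
radius is at most $((d+1)\lambda-1)/d<1$.

For the second part, the elements $g$ for which $\abs{gF_n\mathbin\triangle F_n}$
is bounded form a subgroup, hence all of $G$. The normalized indicator functions
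$f_n$ of $F_n$ therefore satisfy
$\langle f_n,af_n\rangle=\abs{F_n\cap aF_n}/\abs{F_n}\to1$ for every $a\in\Sig$.
Thus $\langle f_n,Rf_n\rangle\to1$.
\end{proof}

\section{Proofs for Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C}}
\label{sec:proofs}

\subsection{Amalgams}\label{sec:amalgam}

If $[H:A]\geq3$ and $[K:A]\geq2$, then \eqref{eq:star} holds. Indeed, take
$h_1,h_2,h_3\in H$ from distinct left cosets of $A$ and take
$c\in K\setminus A$. The element $c$ fixes the vertex $K$ and moves $o$, while
each $h_i$ fixes $o$. So we may put
\[
x_i=h_iK,\qquad g_i=h_ich_i^{-1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $[H:A]\geq3$ apply the first part of Lemma~\ref{lem:amen}. Otherwise both
indices are $2$, and $T$ is a line. The orbit of the vertex $y=P$ consists of
every second vertex. Let $F_n$ be the set of vertices in this orbit within
distance $n$ of $y$. Then $gF_n$ is the corresponding set centered at $gy$, so
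$\abs{gF_n\mathbin\triangle F_n}$ is at most twice the distance from $y$ to $gy$.
The second part of the lemma applies.
\end{proof}

\subsection{HNN extensions}\label{sec:hnn}

If $A\neq H\neq B$, then \eqref{eq:star} holds as well. Take $u\in H\setminus A$
and $v\in H\setminus B$, so that $tH$, $vtH$, $t^{-1}H$, $ut^{-1}H$ are distinct
neighbors of $o$. Put
\[
x_1=tH,\quad x_2=t^{-1}H,\quad x_3=vtH,\qquad
g_1=tut^{-1},\quad g_2=t^{-1}vt,\quad g_3=vg_1v^{-1}.
\]
Each $g_i$ fixes $x_i$. The element $g_1$ moves $o$ because
$ut^{-1}H\neq t^{-1}H$, the element $g_2$ because $vtH\neq tH$, and $g_3$ because
$v$ fixes $o$ and $g_1$ does not.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $A\neq H\neq B$ apply the first part of Lemma~\ref{lem:amen}. Otherwise
$sHs^{-1}\subseteq H$ for some $s\in\{t,t^{-1}\}$. The vertices $s^{-j}H$ with
$j\geq0$ are then fixed by $H$. They are distinct, as the exponent sum of $t$
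shows. Hence $F_n=\{s^{-j}H\mid0\leq j<n\}$ is invariant under $H$, and
$\abs{sF_n\mathbin\triangle F_n}=2$ for $n\geq1$. Since $H$ and $s$ generate $G$,
the second part of the lemma applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $Y$ be the finite set of vertices which lie on one of the geodesics $[o,ao]$
with $a\in\Sig_e$.

\begin{lemma}\label{lem:rotate}
If $w=a_1\cdots a_n\in\Sig_e^n$ is elliptic and $n\geq1$, then for some
$0\leq i<n$ the word $a_{i+1}\cdots a_na_1\cdots a_i$ fixes a vertex of $Y$.
\end{lemma}

\begin{proof}
Let $w$ fix the vertex $z$, and let $x$ be the last common vertex of $[z,o]$ and
$[z,wo]$. Then $x$ lies on $[o,wo]$. Moreover $wx=x$, since $w$ maps $[z,o]$
isometrically onto $[z,wo]$.

Put $w_i=a_1\cdots a_i$. The paths $w_i[o,a_{i+1}o]$ for $0\leq i<n$ concatenate
to a walk from $o$ to $wo$. In a tree, such a walk visits every vertex of
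$[o,wo]$. Hence $x=w_iy$ for some $i<n$ and $y\in Y$. This vertex $y$ is fixed by
$w_i^{-1}ww_i=_Ga_{i+1}\cdots a_na_1\cdots a_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Condition \eqref{eq:star} was checked at the beginning of
Sections~\ref{sec:amalgam} and~\ref{sec:hnn}, so Lemma~\ref{lem:gap} applies.
Since $M^n$ is the average of all words in $\Sig_e^n$, the proportion of these
words which fix a given vertex $y$ is
\[
\langle\delta_y,M^n\delta_y\rangle\leq\lambda^n.
\]
Each of the $n$ cyclic shifts is a bijection of $\Sig_e^n$. By
Lemma~\ref{lem:rotate}, the proportion of elliptic words in $\Sig_e^n$ is
therefore at most $n\abs Y\lambda^n$. Now Lemma~\ref{lem:stop} shows that for
$k\geq1$ the proportion of elliptic words in $\Sig^k$, and for symmetric $\Sig$
also in $\Delta'^{(k)}$, is at most
\begin{equation}\label{eq:final}
\abs Y\sum_{n\geq k}n\lambda^n\leq\frac{\abs Y}{(1-\lambda)^2}\,k\lambda^k
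\in2^{-\Omega(k)}.
\end{equation}

It remains to pass from $\Delta'$ to $\Delta$. If $d=2$, these sets coincide.
Otherwise $d\geq4$. For $k\geq2$, a reduced word of length $k-1$ has $d-1\geq3$
reduced extensions of length $k$, and at most one of them is not cyclically
reduced. Thus $|\Delta^{(k)}|\geq\frac23|\Delta'^{(k)}|$, and $\frac32$ times the
bound \eqref{eq:final} holds in $\Delta^{(k)}$.
\end{proof}

\begin{example}
Consider the Baumslag--Solitar group $\langle a,t\mid ta^pt^{-1}=a^q\rangle$ with
$p,q\geq2$, and let $\Sig=\{a,\bar a,t,\bar t\}$. Taking $u=v=a$ in
Section~\ref{sec:hnn} gives $L=5$, and $Y=\{H,tH,t^{-1}H\}$. So \eqref{eq:final}
holds with $\abs Y=3$ and $\lambda=1-1/12500$, independently of $p$ and $q$. We
have not tried to optimize the constants. $\Diamond$
\end{example}

\end{document}
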